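\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\e{\varepsilon}
\newcommand\om{\omega}
\newcommand\vp{\varpi}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\mass{\mathfrak{m}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\vol{\mathrm{vol}}
\newcommand\dist{\mathrm{d}}
\newcommand\nr{\operatorname{nr}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Lattice points beyond the exponent $2/3$]{Lattice points in products of upper half planes: error terms beyond the exponent $2/3$}
\author{Claude}
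\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gm$ be an irreducible lattice in $\PSL_2(\RR)^d$, $d\ge2$. We count the $\gm\in\Gm$ for which the vector of distances between $z$ and $\gm z$ lies in an expanding strip or hypercube. If the main term has size $X$, the best error term of Bruggeman, Grunewald and Miatello is $X^{(d+1)/(d+2)}$. For congruence lattices, in particular for all non-cocompact ones, we obtain $X^{5/8+\e}$ for almost every $z$, for every $d$ and simultaneously for all strips. Selberg's rank one exponent $2/3$ is beaten for all $z$ outside a set of Hausdorff codimension at least one. For general lattices the almost everywhere bound has one further term, determined by the spectral gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\uhp$ be the upper half plane with its hyperbolic distance $\dist$, let $d\ge2$, and let $\Gm$ be an irreducible lattice in $G=\PSL_2(\RR)^d$. Choose a proper subset $E$ of $\{1,\dots,d\}$ and bounded intervals $[A_j,B_j)\subset[0,\infty)$ for $j\in E$, and put $q=d-\#E$. For $z\in\uhp^d$ let $N_E(z;T)$ be the number of $\gm\in\Gm$ with
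\[
A_j\le \dist(z_j,\gm_jz_j)<B_j\quad(j\in E),\qquad \dist(z_j,\gm_jz_j)\le T\quad(j\notin E).
\]
These conditions describe a hypercube if $E$ is empty and a strip otherwise. We define the remainder $R_E(z;T)$ by
\begin{equation}\label{main}
N_E(z;T)=\frac{(2\pi)^d(\cosh T-1)^q}{\vol(\Gm\backslash\uhp^d)}\prod_{j\in E}(\cosh B_j-\cosh A_j)+R_E(z;T).
\end{equation}
We keep the exact volume here. Replacing $2(\cosh T-1)$ by $e^T$ costs $e^{(q-1)T}$, which for large $q$ exceeds our error terms.

To state the results we need the spectral gap. Write Casimir eigenvalues as $\frac14-\tau^2$, so that the complementary series corresponds to $0<\tau<\frac12$. Let $\tau_\Gm$ be the supremum of the complementary series parameters among the local factors of the non-trivial constituents of $L^2(\Gm\backslash G)$, with $\sup\emptyset=0$. Let $\hat\tau\le\tau_\Gm$ be the same supremum over the constituents visible in $L^2(\Gm\backslash\uhp^d)$. One always has $\tau_\Gm<\frac12$; see \cite{KS}. If $\Gm$ is a congruence lattice, then $\tau_\Gm\le\frac7{64}<\frac18$, by \cite{BB} and the Jacquet--Langlands correspondence. By \cite{Se} this covers every non-cocompact $\Gm$.

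\begin{thm}\label{thm-ae}
For almost every $z\in\uhp^d$ the following holds for all $E$, all intervals $[A_j,B_j)$ and all $\e>0$:
\[
R_E(z;T)\ll e^{(\alpha+\e)qT}\quad(T\to\infty),\qquad \alpha=\max\bigl(\tfrac58,\tfrac12+\tau_\Gm\bigr).
\]
In particular $\alpha=\frac58$ for every congruence lattice.
\end{thm}

\begin{thm}\label{thm-dim}
\textup{a)} Suppose that $\tau_\Gm<\frac16$, as is the case for congruence lattices. There is a set $Z\subset\uhp^d$ of Hausdorff dimension at most $2d-1$ such that for each $z\notin Z$ there is $\delta>0$ with
\[
R_E(z;T)\ll e^{(2/3-\delta)qT}
\]
for all $E$ and all intervals $[A_j,B_j)$.

\textup{b)} For every $\Gm$ and every $z$ we have $R_E(z;T)\ll e^{(\alpha'+\e)qT}$ with $\alpha'=\max(\frac23,\frac12+\hat\tau)$, locally uniformly in $z$.
\end{thm}

The implied constants depend on $\Gm$, $z$, $\e$ and the intervals. Both theorems are consequences of Theorem~\ref{thm-gen}, in which the $d$ radii vary independently. Our main concern is to get below $\frac23$. Part b) of Theorem~\ref{thm-dim} is a by-product of the proof of part a).

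The function $N_E(z;T)$ was studied by Bruggeman, Grunewald and Miatello \cite[Theorems 1.1 and 1.2]{BGM}. Their exponent is $\frac{d+1}{d+2}$ when the spectral gap is large enough, and it is larger otherwise. For hypercubes this improved on the general method of Gorodnik and Nevo \cite{GN}. For Hilbert modular groups the exponents $\frac34,\frac45,\frac56,\dots$ for hypercubes are thus all replaced by $\frac58$, at almost every point. Unlike \cite{BGM}, we do not keep track of the constants as $z$ approaches a cusp.

For $d=1$ the classical exponent is Selberg's $\frac23$; see \cite[Theorem 12.1]{Iw}. A logarithmic saving for certain pairs of distinct Heegner points is proved in \cite{CCLR}. If the remainder is integrated against a smooth function of $z$, without absolute values, one has the exponent $\frac7{12}$ for the modular group, by Petridis and Risager \cite{PR}, and $\frac58$ for general groups, by Bir\'o \cite{Bi1}. Bir\'o \cite{Bi2} obtained $\frac9{14}$ for the local square mean at a given radius, for the modular group. Chatzakos and Dimakis \cite{CD} proved square root cancellation for a fixed orbit and almost every centre; see also \cite{Vo}. As they point out, their use of orthogonality excludes the case considered here, where the centre lies in the orbit.

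For congruence lattices one expects the exponent $\frac12+\e$ at every $z$. We do not prove this, and we cannot name a point outside $Z$. Note that a single eigenfunction with an exceptional parameter $\tau$ in the expanding direction contributes a term of size $e^{(1/2+\tau)T}$ to a strip with $q=1$. The bound of \cite{BB} therefore does not exclude terms with exponent $\frac{39}{64}$, while Theorem~\ref{thm-ae} gives $\frac{40}{64}$.

In the proof we cut the counting region into smooth pieces. We sort the pieces by their total volume, not by their widths in the separate factors. This is the hyperbolic cross of approximation theory \cite{Sm}, and it removes the dependence on $d$. The pieces are not radial: they are also cut according to an angle which governs the gradient of $z_j\mapsto\dist(z_j,\gm_jz_j)$. Away from two degenerate angles the oscillation in $z$ gives square root cancellation in mean square, and near those angles the pieces are small. As in \cite{CD}, the supremum over the radii is handled by a Sobolev inequality. There may be infinitely many non-tempered constituents. We control them by a local density estimate, Theorem~\ref{thm-dens}, which follows the ideas of Sarnak and Xue \cite{SX} and of Kelmer and Sarnak \cite{KS}. It rests on counting problems of the kind introduced by Iwaniec and Sarnak \cite{IS}.

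The main argument is in \S\ref{sect-pf}. It uses the spectral results stated in \S\ref{sect-sp}, whose proofs are postponed to \S\ref{sect-loc} and \S\ref{sect-dens}.

\section{Lie groups and lattices}\label{sect-gr}

In $G_1=\PSL_2(\RR)$ let $k_\phi$ be the rotation about $i$ through the angle $\phi$, and let $a_r$ be $z\mapsto e^rz$. For $x=k_\phi a_rk_{\phi'}$ with $r\ge0$ put
\[
r(x)=r,\qquad u(x)=\sinh^2(r/2),\qquad \om(x)=\phi+\phi'\in\RR/2\pi\ZZ .
\]
In the disc model,
\begin{equation}\label{su}
x=\pm\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
\alpha=\sqrt{1+u}\;e^{i\om/2},\quad \beta=\sqrt u\;e^{i(\phi-\phi')/2}.
\end{equation}
The functions $u$ and $\om$ are smooth and invariant under conjugation by rotations. We use the Haar measure $dx=\pi^{-1}du\,d\phi\,d\phi'$ and its product on $G$. Then $\vol(\Gm\backslash G)=\vol(\Gm\backslash\uhp^d)$. Let $K\subset G$ be the stabilizer of $(i,\dots,i)$, and let $g_z\in G$ map this point to $z$. The invariant measure on $\uhp^d$ is written $dz$.

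By Margulis' theorem \cite[Chap.~IX]{Ma} we may, after a conjugation, assume the following. There are a totally real field $F$ of degree $n$, a quaternion algebra $\Hcal$ over $F$ split at exactly $d$ real places, and a maximal order $\Ocal\subset\Hcal$, such that $\Gm$ is commensurable with the image in $G$ of $\Ocal^1=\{x\in\Ocal:\nr x=1\}$. Let $\Gm_0$ be the intersection of $\Gm$ with this image.

Throughout, $\Omega\subset\uhp^d$ is a product of closed discs. Implied constants may depend on $\Gm$, $\Omega$ and $\e$, and the value of $\e$ may change from line to line. \emph{If positive parameters $M_j$ are attached to some of the factors, then $M$ denotes their product and $M_J$ the product over $j\in J$.}

\section{A priori estimates}\label{sect-ap}

We use two standard facts.
\begin{itemize}
\item[(A)] A box in $F\otimes\RR$ with sides $b_\iota$ parallel to the axes contains $O(1+\prod_\iota b_\iota)$ integers of $F$.
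\item[(B)] Let $Q$ be a non-degenerate binary quadratic form over $F$ and let $c\ne0$. Suppose that $c$ and the coefficients of $Q$ have height $H^{O(1)}$. Then $Q(x,y)=c$ has $O(H^\e)$ integral solutions of height $H^{O(1)}$.
\end{itemize}
Fact (A) holds since non-zero integers have norm at least $1$ in absolute value. Fact (B) is the divisor bound in the quadratic algebra attached to $Q$, together with the bound $(\log H)^{O(1)}$ for the number of its units of height $H^{O(1)}$.

\begin{lem}\label{lem-box}
For each real place $\iota$ let $C_\iota\subset\Hcal_\iota\cong\RR^4$ be a symmetric convex body containing the ball of radius $1/H$. Let $\mathcal B$ be a translate of $\prod_\iota C_\iota$ contained in the ball of radius $H\ge2$ about $0$, and put $\Delta=\prod_\iota\operatorname{diam}C_\iota$. Then
\[
\#(\Ocal^1\cap\mathcal B)\ll H^\e\bigl(1+\Delta+\vol(\mathcal B)^{1/2}\bigr).
\]
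\end{lem}

\begin{proof}
Put $\langle\ell,x\rangle=\tr(\ell\bar x)$ and $\|\ell\|=\max_\iota\sup_{x\in C_\iota}|\langle\ell_\iota,x\rangle|$. The unit ball of this norm has volume $\asymp1/\vol(\mathcal B)$. Choose successively $\ell_1,\dots,\ell_4\in\Ocal$, independent over $F$ and of minimal norm, and put $\lambda_i=\|\ell_i\|^n$. The norm $\|\ell_i\|$ is at most the $(n(i-1)+1)$-th successive minimum of the $\ZZ$-lattice $\Ocal$. So Minkowski's second theorem gives $\lambda_1\lambda_2\lambda_3\lambda_4\ll\vol(\mathcal B)$. Multiplying a fixed basis by a unit $\eta$ of $F$ with $|\eta_\iota|\operatorname{diam}C_\iota\asymp\Delta^{1/n}$ shows that $\lambda_4\ll\Delta$. In particular the $\ell_i$ have height $H^{O(1)}$.

For $\ell\in\Ocal$ the form $\langle\ell,\cdot\rangle$ takes $O(1+\|\ell\|^n)$ values on $\Ocal\cap\mathcal B$, by (A). On any affine $F$-line one of the $\langle\ell_i,\cdot\rangle$ is injective. Hence such a line contains $O(1+\Delta)$ points of $\Ocal\cap\mathcal B$.

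There is a non-degenerate plane containing $\ell_1$. There is also one inside the span of $\ell_1,\ell_2,\ell_3$, on which $\nr$ has rank at least $2$. Non-degeneracy is a Zariski open condition. So we find non-degenerate planes with bases
\[
\ell_1,\ \ c_2\ell_2+c_3\ell_3+c_4\ell_4\qquad\text{and}\qquad \ell_2+c\ell_1,\ \ \ell_3+c'\ell_1,
\]
where the coefficients are bounded rational integers. For one of these planes, say $U$, the orthogonal projection $x_U$ of $x\in\Ocal\cap\mathcal B$ takes
\[
\ll1+\lambda_4+\min(\lambda_1\lambda_4,\lambda_2\lambda_3)\ll1+\Delta+\vol(\mathcal B)^{1/2}
\]
values. Given $x_U$, we must solve $\nr(x-x_U)=1-\nr x_U$ in the non-degenerate plane $U^\perp$. If $\nr x_U\ne1$, there are $O(H^\e)$ solutions by (B), after clearing denominators. By (B) again, only $O(H^\e)$ values of $x_U$ have norm $1$. For each of these, $x$ lies on one of at most two lines.
\end{proof}

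\begin{lem}\label{lem-count}
Let $S\subset\{1,\dots,d\}$. Let $Y_j\ge1$ for $j\in S$, and $1\le L_j\le M_j$ for $j\notin S$. Let $\nu(z)$ be the number of $\gm\in\Gm_0$ for which $x=g_z^{-1}\gm g_z$ satisfies
\[
e^{r(x_j)}\le Y_j\ \ (j\in S),\qquad r(x_j)\le M_j^{-1},\ \ \min_\pm\|x_j\pm1\|\le L_j^{-1}\ \ (j\notin S),
\]
with the euclidean matrix norm. Then
\begin{align*}
\int_\Omega\nu(z)\,dz&\ll(YM)^\e\bigl(Y^{1/2}+YM^{-2}L^{-1}\bigr),\\
\sup_{z\in\Omega}\nu(z)&\ll(YM)^\e\bigl(Y^{1/2}+YM^{-3/2}\bigr).
\end{align*}
\end{lem}

\begin{proof}
Lift $\gm$ to $\Ocal^1$. It is $O(Y_j^{1/2})$ at $j\in S$ and bounded at all other real places.

For the first bound, fix for $j\notin S$ the dyadic size $\delta_j$ of $M_j^{-1}+\min_\pm\|\gm_j\pm1\|$. We have $\delta_j\ll L_j^{-1}$. Since $|\tr\gm_j\pm2|=|\det(\gm_j\pm1)|\ll\delta_j^2$ for one of the signs, there are $O(1+Y^{1/2}\delta^2)$ possible traces. In an orthogonal basis of the pure quaternions, each of the other three coordinates has $O(1+Y^{1/2}\delta)$ possible values. Fix the trace and one of these coordinates. Then (B) applies to the last two, except for at most two values of the fixed coordinate. For those values the solutions lie on at most two lines. Altogether there are
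\[
\ll(YM)^\e(1+Y^{1/2}\delta^2)(1+Y^{1/2}\delta)\ll(YM)^\e(Y^{1/2}+Y\delta^3)
\]
elements $\gm$. If $\delta_jM_j$ is large and $\gm$ is counted for some $z\in\Omega$, then $\gm_j$ is a rotation through an angle $\asymp\delta_j$. The points that it moves by at most $1/M_j$ form a disc of radius $O(1/(\delta_jM_j))$. Thus each $\gm$ is counted on a set of measure $O((\delta M)^{-2})$. Summing over the $\delta_j$ gives the first bound.

For the second bound we ignore the $L_j$. For $j\notin S$, the set of determinant one matrices with $r\le1/M_j$ is covered by $O(M_j)$ boxes with sides $\asymp M_j^{-1},M_j^{-1},M_j^{-1},M_j^{-2}$, the short side being normal to the quadric $\det=1$. Lemma~\ref{lem-box} applies to each product of boxes, conjugated by $g_z$, with $\Delta\asymp Y^{1/2}/M$ and volume $\asymp Y^2M^{-5}$. Hence
\[
\nu(z)\ll(YM)^\e\bigl(M+Y^{1/2}+YM^{-3/2}\bigr).
\]
This suffices if $M\le Y^{1/2}$. Otherwise we first decrease the $M_j$ until $M=Y^{1/2}$.
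\end{proof}

\section{Matrix coefficients and spectral estimates}\label{sect-sp}

Since our test functions depend on $\om$, we need all weights, and not only the spherical spectrum.

\subsection{Matrix coefficients}
A non-trivial irreducible unitary representation $\vp$ of $G_1$ belongs to the principal series, with $\tau\in i[0,\infty)$, to the complementary series, with $0<\tau<\frac12$, or to the discrete series, with $\tau\in\{\frac12,\frac32,\dots\}$; see \cite{La}. Put $\sigma=\tau$ in the complementary series and $\sigma=0$ otherwise. There is an orthonormal basis of vectors $e_m$ with $\vp(k_\phi)e_m=e^{im\phi}e_m$. In the discrete series only weights with $|m|>\tau$ occur. We write $c_{mn}(x)=\langle\vp(x)e_n,e_m\rangle$. The function $c(r)=c_{mm}(a_r)$ satisfies the Casimir equation
\begin{equation}\label{cas}
c''+\coth r\;c'+\frac{m^2}{\cosh^2(r/2)}\,c=\bigl(\tau^2-\tfrac14\bigr)c .
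\end{equation}

\begin{lem}\label{lem-mc}
The following estimates are uniform in $m$, $n$ and in all $\vp$ with $\sigma\le\tau_\Gm$.
\begin{enumerate}
\item[a)] $c_{mn}(a_r)\ll e^{(\sigma-1/2+\e)r}$.
\item[b)] $\int_{r(x)\le R}|c_{mn}(x)|^2dx\ll e^{(2\sigma+\e)R}(1+|\tau|)^{-1}$ for $R\ge1$.
\item[c)] In the principal series, $c_{mm}(a_r)\ll_{r_0}e^{(-1/2+\e)r}(1+|\tau|)^{-1/2}$ for $r\ge r_0>0$.
\item[d)] In the complementary series, with a suitable normalization of $e_m$, the number $c_{m0}(a_r)$ is positive and $\gg e^{(\sigma-1/2)r}(1+|m|)^{-1/2}$ for $e^r\ge2|m|$.
\item[e)] $c_{mm}(a_r)-1\ll r(1+|\tau|+|m|)$. For $x$ in a compact set and all $l\ge0$ we have $c_{mn}(x)\ll_l(1+|\tau|+|n|)^l(1+|m|)^{-l}$.
\end{enumerate}
\end{lem}

These estimates are of a standard nature. We prove them in \S\ref{sect-mc}.

\subsection{Spectral decomposition}
The orthogonal complement of the constants in $L^2(\Gm\backslash G)$ is a direct integral of representations $\vp=\bigotimes_j\vp_j$. We write $\int d\vp$ for the sum over the discrete constituents, with multiplicities, plus the integral over the Eisenstein spectrum. All $\vp_j$ are non-trivial. Their parameters are denoted by $\tau_j$ and $\sigma_j$, and $\sigma_j\le\tau_\Gm$. For $m\in\ZZ^d$ let $\psi_{\vp,m}$ be the automorphic form corresponding to $e_m=\bigotimes_je_{m_j}$, or $0$ if this weight does not occur. Then
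\begin{equation}\label{transl}
\psi_{\vp,n}(gx)=\sum_mc_{mn}(x)\,\psi_{\vp,m}(g).
\end{equation}
If $f\in C_c^\infty(G)$ is invariant under conjugation by $K$, then $\vp(f)e_m=h(\vp,m)e_m$ with $h(\vp,m)=\int_Gfc_{mm}\,dx$. The pre-trace formula reads
\begin{equation}\label{pre}
\sum_{\gm\in\Gm}f(g^{-1}\gm g)-\frac{\int_Gf\,dx}{\vol(\Gm\backslash G)}=\int\sum_mh(\vp,m)\,|\psi_{\vp,m}(g)|^2\,d\vp .
\end{equation}

\subsection{Spectral measure}
Let $X_1,\dots,X_d\ge2$ be given. We divide the spectrum into the $O(\log X)$ classes
\[
\Pi_\theta=\Bigl\{\vp:\ X^\theta\le\prod_jX_j^{\sigma_j}<2X^\theta\Bigr\},
\]
where $X^\theta$ is a power of $2$ and $0\le\theta\le\tau_\Gm$.

\begin{thm}\label{thm-dens}
Let $J\subset\{1,\dots,d\}$, and let $1\le L_j\le M_j$ for all $j$. Put
\[
D(z)=\int\sum_{|m_j|\le L_j}|\psi_{\vp,m}(g_z)|^2\,d\vp,
\]
where the integral is over the $\vp\in\Pi_\theta$ with $|\tau_j|\le M_j$ for all $j$ and $\sigma_j=0$ for $j\in J$. Then, uniformly in the $X_j$ and in $\theta$,
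\begin{align}
\int_\Omega D(z)\,dz&\ll M^{2+\e}L\;(M_J^2L_J)^{-2\theta},\label{dens1}\\
\sup_{z\in\Omega}D(z)&\ll M^{2+\e}L\;M_J^{-3\theta}.\label{dens2}
\end{align}
\end{thm}

The proof, in \S\ref{sect-dens}, uses Lemma~\ref{lem-count}.

\section{Proof of the lattice point theorems}\label{sect-pf}

\subsection{The main parameters}
Fix $c_0>0$, on which implied constants may now depend. Let $X_1,\dots,X_d\ge2$, and put $y_j(x)=u(x_j)/(c_0X_j)$ for $x\in G$. Let $\mathbf N(\xi;z)$ be the number of $\gm\in\Gm$ with $y_j(g_z^{-1}\gm g_z)\le\xi_j$ for all $j$. We consider the maximal remainder
\[
\Rcal(z)=\sup_{\xi\in[1,2]^d}\Bigl|\mathbf N(\xi;z)-\frac{(4\pi c_0)^dX}{\vol(\Gm\backslash\uhp^d)}\,\xi_1\cdots\xi_d\Bigr| .
\]
For $1<s\le2$, we call a measure $\mu$ on $\Omega$ \emph{$s$-regular} if every product of discs with radii $\delta_j\le1$ has measure $O((\delta_1\cdots\delta_d)^s)$. The measure $dz$ is $2$-regular.

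\begin{thm}\label{thm-gen}
The following estimates hold uniformly in $X_1,\dots,X_d\ge2$.
\begin{enumerate}
\item[a)] $\int_\Omega\Rcal(z)\,dz\ll X^\e\bigl(X^{5/8}+X^{1/2+\tau_\Gm}\bigr)$.
\item[b)] If $\tau_\Gm<\frac16$ and $\mu$ is $s$-regular, then $\int\Rcal\,d\mu\ll_\mu X^{2/3-\delta_s+\e}$, where $\delta_s=(s-1)(1-6\tau_\Gm)/48$.
\item[c)] $\sup_{z\in\Omega}\Rcal(z)\ll X^\e\bigl(X^{2/3}+X^{1/2+\hat\tau}\bigr)$.
\end{enumerate}
\end{thm}

\subsection{Test functions}\label{sect-tf}
We first work in one factor, and omit the index $j$ except on $X_j$. Our functions depend on a parameter $\xi\in I=[\frac34,3]$. Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,-\frac14]$ and $\chi=0$ on $[\frac14,\infty)$. The \emph{core} is the function $\chi(4(y-\xi))$. We attach to it the parameters $P=\rho=1$.

A \emph{brick} with parameters $P,\rho^{-1}\in\{1,2,4,\dots\}$ is a function
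\begin{equation}\label{brick}
f_\xi(x)=w\bigl(P(y(x)-\xi)\bigr)\,b(\om(x)),\qquad w^{(l)}\ll_l1,\quad b^{(l)}\ll_l\rho^{-l}\quad(l\ge0),
\end{equation}
with $w$ supported in $[-1,1]$, which satisfies the following conditions for $(\om_0,a)=(0,2)$ or for $(\om_0,a)=(\pi,3)$:
\begin{itemize}
\item $8\rho^{-a}\le P\ll X$, and $b$ is supported in $|\om-\om_0|\le3\rho$;
\item if $P\ge64\rho^{-a}$, then $b$ vanishes for $|\om-\om_0|\le\rho/4$.
\end{itemize}
A \emph{radial brick} has instead $b=1$, $\rho=1$ and $8\le P\ll X$.

A \emph{test function} $f=(f_\xi)_{\xi\in I^d}$ on $G$ is a product of cores and bricks, with parameters $P_j,\rho_j$. A \emph{radial test function} is a product of cores and radial bricks. The \emph{mass} of $f$ is $\rho/P=\prod_j\rho_j/P_j$, so that $\int|f_\xi|\,dx\ll X\rho/P$. Let $\Ecal(f;z)$ be the supremum over $\xi\in I^d$ of the absolute value of \eqref{pre} for $f_\xi$ and $g=g_z$.

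\begin{lem}\label{lem-dec}
Let $X^{-1}\le\mass\le1$. There are $O(X^\e)$ test functions $f$, each of mass $\gg\mass$, such that for all $z$
\[
\Rcal(z)\ll X^{1+\e}\mass+\sum_f\Ecal(f;z).
\]
The same statement holds with radial test functions.
\end{lem}

\begin{proof}
Let $P_*\ge8$ be a power of $2$ with $P_*\asymp X$. The characteristic function of $y\le\xi$ lies between the two functions $\chi(P_*(y-\xi'))$ with $\xi'=\xi\pm1/(4P_*)\in I$. Passing to these functions in all factors changes the integral by $O(1)$. With $w(t)=\chi(t)-\chi(t/2)$, which is supported in $[-\frac12,\frac12]$, we have
\[
\chi(P_*t)=\chi(4t)+\sum_{P=8,16,\dots,P_*}w(Pt).
\]
For each $P$ we insert a partition of unity in $\om$. We first split the circle into two pieces, supported in $|\om-\om_0|\le2$ with $\om_0=0,\pi$. We split these dyadically into pieces supported in $\rho/2\le|\om-\om_0|\le2\rho$. We stop at the smallest $\rho$ with $P\ge8\rho^{-a}$, where the last piece is supported in $|\om-\om_0|\le2\rho$. For this $\rho$ we have $P<64\rho^{-a}$, so all the pieces are bricks. Multiplying out, we obtain $O((\log 2X)^{2d})$ test functions.

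It remains to replace those of mass less than $\mass$. For one of our bricks consider the chain of parameters
\[
(P,\rho),\ (P/2,\rho),\ \dots,\ (8\rho^{-a},\rho),\ (8(2\rho)^{-a},2\rho),\ \dots,\ (8,1).
\]
For each pair in the chain there is a non-negative brick with these parameters which, for every $\xi$, equals $1$ on the support of the given brick. Each step multiplies the mass by a bounded factor. Taking one step in one factor at a time, we find for each $f$ of mass less than $\mass$ a test function $f^+\ge|f|$ of mass $\asymp\mass$. By positivity, $\Ecal(f;z)\le\Ecal(f^+;z)+O(X\mass)$.

In the radial case we omit the partition in $\om$.
\end{proof}

We define $\Ecal_\theta(f;z)$ like $\Ecal(f;z)$, with the integral on the right of \eqref{pre} restricted to $\Pi_\theta$. For radial $f$ only $m=0$ contributes, and so only $\theta\le\hat\tau$ occurs.

\subsection{Sum over the spectrum}\label{sect-sum}
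In this subsection each factor of $f$ may be a core or any function \eqref{brick} for which $w$ is supported in $[-2,2]$, the support of $b$ has length $O(\rho)$, and $8\rho^{-2}\le P\ll X$. For such a function $y\asymp1$ on the support, and its transform is
\[
h_j(\vp_j,m)=2\int b(\om)e^{im\om}d\om\ \int w\bigl(P(y-\xi)\bigr)c_{mm}(a_r)\,du .
\]
We integrate by parts in $\om$, and in $u$ with the help of \eqref{cas}. With Lemma~\ref{lem-mc}~a) we get, for all $l\ge0$,
\begin{equation}\label{hb}
h_j(\vp_j,m)\ll_l X_j^{1/2+\sigma_j+\e}\,\frac{\rho_j}{P_j}\,(1+\rho_j|m|)^{-l}\,(1+|\tau_j|/P_j)^{-l}.
\end{equation}
This holds for the core as well. If the factor is not a core and $\vp_j$ is in the principal series, Lemma~\ref{lem-mc}~c) gives an additional factor $(1+|\tau_j|)^{-1/2}$.

By \eqref{hb} and \eqref{dens2} we may restrict \eqref{pre} to
\[
|m_j|\le L_j:=X^\e/\rho_j,\qquad|\tau_j|\le X^\e P_j .
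\]
The error is \emph{negligible}, by which we mean $O(X^{-1})$ uniformly in $\xi$ and $z\in\Omega$. Let $J$ be the set of $j$ with $|\tau_j|>X^\e P_j^{1/2}$. For $j\in J$ the factor is not a core, and $\vp_j$ is in the principal series, because $|m_j|\le L_j<|\tau_j|$ and $|\tau_j|>1$. For $j\in J$ let $M_j$ be the power of $2$ with $M_j/2<|\tau_j|\le M_j$. For $j\notin J$ put $M_j=X^\e P_j^{1/2}$. Then $L_j\le M_j$ for all $j$. Fixing $J$ and the $M_j$ divides the relevant part of $\Pi_\theta$ into $O(X^\e)$ \emph{blocks}.

\begin{lem}\label{lem-abs}
We have
\begin{align}
\int_\Omega\Ecal_\theta(f;z)\,dz&\ll X^{1/2+\theta+\e}\bigl(P^{1/2}\rho^{2\theta}\bigr)^{\max(1-8\theta,\,0)},\label{abs1}\\
\sup_{z\in\Omega}\Ecal_\theta(f;z)&\ll X^{1/2+\theta+\e}P^{\max(1/2-3\theta,\,0)}.\label{abs2}
\end{align}
\end{lem}

\begin{proof}
On a block we have $h(\vp,m)\ll X^{1/2+\theta+\e}\rho P^{-1}M_J^{-1/2}$, uniformly in $\xi$. Hence
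\[
|h(\vp,m)|\,M^2L\ll X^{1/2+\theta+\e}M_J^{3/2}P_J^{-1}\ll X^{1/2+\theta+\e}M_J^{1/2}.
\]
Now \eqref{dens2} gives \eqref{abs2}. By \eqref{dens1}, the block contributes
\[
\ll X^{1/2+\theta+\e}M_J^{1/2-4\theta}\rho_J^{2\theta}
\]
to the left side of \eqref{abs1}. This suffices if $\theta\ge\frac18$. If $\theta<\frac18$, we use $M_j\ll X^\e P_j$ and
\[
P_j^{1/2-4\theta}\rho_j^{2\theta}\le\bigl(P_j^{1/2}\rho_j^{2\theta}\bigr)^{1-8\theta}.
\]
The right side is at least $1$, so the product over $J$ may be extended to all $j$.
\end{proof}

\subsection{Mean square over the centre}
The cancellation that takes us below $\frac23$ comes from the following maximal inequality. It does not involve $\Gm$, and it is proved in \S\ref{sect-max}.

\begin{lem}\label{lem-max}
Every test function $f$ is a sum of $O(X^\e)$ functions $(P'/P)f'$ with the following properties. The function $f'$ is of the type considered in \S\ref{sect-sum}, with parameters $P_j'\le P_j$ and $\rho_j$. For every $s$-regular $\mu$ and every $\Phi\in L^2(G)$,
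\[
\int\sup_{\xi\in I^d}\Bigl|\int_G\Phi(x)f'_\xi(g_z^{-1}xg_z)\,dx\Bigr|^2d\mu(z)\ll_\mu\frac{XP}{\rho^2P'^{\,2+s}}\,\|\Phi\|_2^2 .
\]
\end{lem}

\begin{lem}\label{lem-ms}
For a test function $f$, an $s$-regular measure $\mu$ and $\theta\le\frac16$,
\[
\Bigl(\int\Ecal_\theta(f;z)^2\,d\mu(z)\Bigr)^{1/2}\ll_\mu X^{1/2+\e}\,(X/P^3)^\theta\,P^{1-s/2}\rho^{-1}.
\]
\end{lem}

\begin{proof}
Take one of the functions $f'$ and one of its blocks $\Pi\subset\Pi_\theta$. We shall write the contribution of $\Pi$ to \eqref{pre} as an integral against a function $\Phi$ that depends neither on $z$ nor on $\xi$. Let $\tilde\Omega$ be the preimage of $\Omega$ in $G$. For $g,g'\in\tilde\Omega$ put
\[
\Kcal(x;g,g')=\int_\Pi\ \sum_{|m_j|,|n_j|\le X^\e M_j}c_{mn}(x)\,\psi_{\vp,m}(g)\,\overline{\psi_{\vp,n}(g')}\,d\vp .
\]
If $h$ is the transform of $f'_\xi$, then
\[
\int_Gf'_\xi(g_z^{-1}xg_z)\,c_{mn}(g^{-1}xg')\,dx=\sum_kh(\vp,k)\,c_{mk}(g^{-1}g_z)\,\overline{c_{nk}(g'^{-1}g_z)} .
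\]
We insert this in
\begin{equation}\label{pair}
\int_Gf'_\xi(g_z^{-1}xg_z)\,\Kcal(g^{-1}xg';g,g')\,dx .
\end{equation}
By \eqref{hb} we may restrict to $|k_j|\le L_j$. By Lemma~\ref{lem-mc}~e) we may then extend the sums to all $m$ and $n$. Both errors are negligible, by \eqref{dens2}. Now \eqref{transl} shows that \eqref{pair} equals, up to a negligible error,
\[
\int_\Pi\sum_{|k_j|\le L_j}h(\vp,k)\,|\psi_{\vp,k}(g_z)|^2\,d\vp .
\]
This is the contribution of the block, whatever the choice of $g,g'\in\tilde\Omega$.

In \eqref{pair} the element $g^{-1}xg'$ stays in $B=\{x:e^{r(x_j)}\le CX_j\text{ for all }j\}$, for a suitable constant $C$. We average $\|\Kcal(\cdot\,;g,g')\|^2_{L^2(B)}$ over $g,g'\in\tilde\Omega$. The map $\tilde\Omega\to\Gm\backslash G$ has bounded multiplicity, so we may use Parseval's formula in $g'$. In $g$ we use the orthogonality of distinct weights on $K$. The average is therefore
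\[
\ll\int_\Omega\int_\Pi\ \sum_{|m_j|,|n_j|\le X^\e M_j}\|c_{mn}\|^2_{L^2(B)}\,|\psi_{\vp,m}(g_z)|^2\,d\vp\,dz .
\]
There are $O(X^\e M)$ values of $n$, and $\|c_{mn}\|^2_{L^2(B)}\ll X^{2\theta+\e}/M_J$ by Lemma~\ref{lem-mc}~b). We apply \eqref{dens1} with both parameters equal to $X^\e M_j$, and obtain the bound
\[
X^{2\theta+\e}\,\frac M{M_J}\,M^3M_J^{-6\theta}=X^{2\theta+\e}M_J^{3-6\theta}\prod_{j\notin J}M_j^4\ll X^{2\theta+\e}P'^{\,3-6\theta}.
\]
In the last step we used $M_j^4\ll X^\e P_j'^{\,2}$ for $j\notin J$, and $\theta\le\frac16$.

Choose $g,g'$ for which this bound holds, and take $\Phi(x)=(1_B\Kcal)(g^{-1}xg';g,g')$ in Lemma~\ref{lem-max}. The mean square of the contribution of $(P'/P)f'$ and $\Pi$ is then
\[
\ll X^{1+2\theta+\e}\rho^{-2}P^{-1}P'^{\,3-s-6\theta}\le X^{1+2\theta+\e}\rho^{-2}P^{2-s-6\theta},
\]
since $3-s-6\theta\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-gen}}
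In each case we apply Lemma~\ref{lem-dec} and estimate $\Ecal_\theta(f;z)$.

a) Take $\mass=X^{-3/8}$. If $\theta\ge\frac18$, then \eqref{abs1} gives $X^{1/2+\tau_\Gm+\e}$. Let $\theta<\frac18$. If $P\rho^{4\theta}\le X^{1/4}$, then \eqref{abs1} gives the exponent
\[
\tfrac12+\theta+\tfrac18(1-8\theta)=\tfrac58 .
\]
Otherwise $P>X^{1/4}$, and $\rho/P\gg X^{-3/8}$ implies $\rho^{1+4\theta}\gg X^{-1/8}$. Lemma~\ref{lem-ms} with $s=2$ then gives the exponent
\[
\frac12+\frac\theta4+\frac1{8(1+4\theta)}\le\frac58 ,
\]
because $(1+4\theta)^{-1}\le1-2\theta$ for $0\le\theta\le\frac14$.

b) Put $\eta=(s-1)/24$ and take $\mass=X^{-1/3-\eta}$. If $P\le X^{1/3-\eta}$, then \eqref{abs2} gives the exponent $\frac23-\eta(\frac12-3\theta)\le\frac23-\delta_s$. Otherwise $X^{1/3-\eta}<P\ll X^{1/3+\eta}$ and $\rho\gg X^{-2\eta}$. Lemma~\ref{lem-ms} then gives an exponent at most
\[
\frac12+\frac\eta2+\Bigl(\frac13-\frac s6+\frac\eta2\Bigr)+2\eta=\frac23-\eta .
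\]

c) Take radial test functions and $\mass=X^{-1/3}$. Then $P\ll X^{1/3}$ and $\theta\le\hat\tau$, and \eqref{abs2} gives the result. \qed

\subsection{Proof of Theorems~\ref{thm-ae} and~\ref{thm-dim}}
Let $c_0$ run through $1,\frac12,\frac13,\dots$, and let the $X_j$ run through the powers of $2$. Suppose that a point $z$ satisfies
\begin{equation}\label{good}
\Rcal(z)\ll_{z,c_0}X^\beta
\end{equation}
for all these choices. Then the number of $\gm$ with $\dist(z_j,\gm_jz_j)\le r_j$ for all $j$ differs from its main term by $O(e^{\beta(r_1+\dots+r_d)})$, uniformly when the $r_j$ are bounded away from $0$. By taking limits from the left we may make any of these inequalities strict. Inclusion and exclusion over $j\in E$, where nothing is subtracted if $A_j=0$, gives $R_E(z;T)\ll e^{\beta qT}$ for all strips and hypercubes. So Theorem~\ref{thm-gen}~c) implies Theorem~\ref{thm-dim}~b).

The sum of $X^{-\e}$ over all choices of the $X_j$ converges. By Theorem~\ref{thm-gen}~a), the sum of $X^{-\alpha-\e}\Rcal(z)$ over these choices is therefore locally integrable, and hence finite almost everywhere. Taking a sequence $\e\to0$ proves Theorem~\ref{thm-ae}.

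Let $Z$ be the Borel set of those $z$ for which \eqref{good} holds with no $\beta<\frac23$. Suppose that $\dim Z>2d-1$. By Frostman's lemma there are $s\in(1,2]$ and a non-zero measure $\mu$, supported on a compact subset of $Z$, which gives measure $O(t^{2d-2+s})$ to balls of radius $t$. A product of discs of radii $\delta_j\le1$ is covered by $O(\prod_j(\delta_j/t)^2)$ balls of radius $t=\min_j\delta_j$. Its measure is thus $\ll t^{s-2}\prod_j\delta_j^2\le\prod_j\delta_j^s$, so $\mu$ is $s$-regular. By Theorem~\ref{thm-gen}~b) and the argument just given, \eqref{good} holds with $\beta=\frac23-\frac12\delta_s$ for $\mu$-almost every $z$. This is a contradiction. \qed

\begin{rem}
For hypercubes and a small spectral gap, \cite{BGM} includes in the main term the finitely many eigenfunctions that are exceptional in all $d$ factors. The same can be done in Theorem~\ref{thm-dim}~b). These eigenfunctions contribute $O(\int|f|\,dx)$ to \eqref{pre} for radial $f$, and this bound and linearity are the only properties of the main term used in Lemma~\ref{lem-dec}. If the $X_j$ are equal, the remaining spherical spectrum has $\theta\le\theta_0:=(1-\frac1d)\hat\tau$. With the exact contributions of these eigenfunctions in the main term, the exponent becomes $\max(\frac23,\frac12+\theta_0)+\e$. The corresponding exponent in \cite{BGM} is $\frac23+\frac23\theta_0$.
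\end{rem}

\section{Local estimates}\label{sect-loc}

\subsection{Matrix coefficients}\label{sect-mc}
We prove Lemma~\ref{lem-mc}. The principal and complementary series act on functions on the unit circle by
\[
\vp(x)v=|(x^{-1})'|^{1/2-\tau}\;v\circ x^{-1}.
\]
The weight vectors are the powers $\zeta^m$. They are orthonormal in the principal series. In the complementary series, $\|\zeta^m\|^2=(1-p)_{|m|}/(p)_{|m|}$ with $p=\frac12-\sigma$, and this increases with $|m|$.

a) By unitarity we may assume that $|m|\le|n|$. In both series $|c_{mn}(a_r)|$ is then at most the mean of $|(a_r^{-1})'|^{1/2-\sigma}$. This mean is a spherical function, and is $O((1+r)e^{(\sigma-1/2)r})$. The discrete series is tempered, and the same bound with $\sigma=0$ holds by \cite[Theorem 2]{CHH}.

b) For $|\tau|\le2$ this follows from a). In the discrete series it follows from Schur orthogonality, since the formal degree is $\asymp\tau$. Let $\tau=it$ with $t>2$, and write $c^t$ for the coefficient. For $r(x)\le R$, the model shows that $t\mapsto c^t(x)$ is the Fourier transform of a measure on $[-R,R]$. Hence
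\[
c^t(x)=\int_\RR R\,\kappa\bigl(R(t-t')\bigr)\,c^{t'}(x)\,dt'
\]
for a fixed Schwartz function $\kappa$ whose Fourier transform is $1$ on $[-1,1]$. On $|t'-t|\le t/2$ the Plancherel density is $\asymp t$, so this part of the integral has squared norm $O(R/t)$ in $L^2(G_1)$. The rest is $O(t^{-1}e^{(\e-1/2)r(x)})$, by a).

c) We may assume that $\tau=it$ with $t\ge1$. By \eqref{cas}, the function $v=\sqrt{\sinh r}\;c_{mm}(a_r)$ satisfies $v''+Qv=0$, where
\[
Q=t^2+\frac{m^2}{\cosh^2(r/2)}+\frac1{4\sinh^2r}.
\]
For $r\ge r_0/2$ we have $Q\ge1$ and $Q'\ll Q$. So the energy $|v|^2+|v'|^2/Q$ has bounded logarithmic derivative. For a smooth cutoff $\kappa$ near $r$, multiply the equation by $\kappa^2\bar v/Q$ and integrate by parts. This bounds $\int\kappa^2|v'|^2/Q$ by a constant times the integral of $|v|^2$ over the support of $\kappa$. By b) that integral is $O(e^{\e r}/t)$. Hence so is the energy at $r$.

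d) Put $t=\tanh(r/2)$ and $k=|m|$. All terms in the expansion of $(1-t^2)^p|1-t\zeta|^{-2p}$ in powers of $\zeta$ and $\bar\zeta$ are non-negative. Keeping one of them, we find
\[
c_{m0}(a_r)\ge(1-t^2)^p\,t^k\,\frac{\sqrt{(p)_k(1-p)_k}}{k!}.
\]
Here $1-t^2\ge e^{-r}$ and $t^k\gg1$. For $k\ge1$ we have $(p)_k(1-p)_k\ge p(1-p)\,k!\,(k-1)!$, and $p\ge\frac12-\tau_\Gm>0$.

e) The raising and lowering operators map $e_n$ to $O(1+|\tau|+|n|)$ times $e_{n\pm1}$. This gives the first bound. For the second, apply the $l$-th power of the generator of the rotations to $\vp(x)e_n$, and conjugate it past $x$. \qed

\subsection{The maximal inequality}\label{sect-max}
We prove Lemma~\ref{lem-max}.

\subsubsection*{Decomposition}
Cores are left unchanged. Consider a brick with parameters $P,\rho$, and put $w_P(t)=w(Pt)$ and $P_0=8\rho^{-2}$. Fix a smooth function $\varphi$ supported in $[-1,1]$, with integral $1$ and with vanishing moments of orders $1$ and $2$. Put $\varphi_{P'}(t)=P'\varphi(P't)$. Then
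\[
w_P=w_P*\varphi_{P_0}+\sum_{P_0\le P'<P}w_P*(\varphi_{2P'}-\varphi_{P'})+(w_P-w_P*\varphi_P),
\]
where $P'$ runs through powers of $2$. Each term has the form $(P'/P)\,\tilde w(P't)$, where $P_0\le P'\le P$ and $\tilde w$ is supported in $[-2,2]$ and has bounded derivatives. Except in the first term, the moments of $\tilde w$ of orders $0,1,2$ vanish. Multiplying out gives the functions $f'$.

\subsubsection*{Geometry in one factor}
Until the last paragraph of the proof we work in one factor, with $z$ in a fixed disc $\Omega'$ slightly larger than the corresponding factor of $\Omega$. We write $y(x,z)$ and $\om(x,z)$ for the values of $y$ and $\om$ at $g_z^{-1}xg_z$. Let $v$ be the traceless part of $x$, divided by $\sqrt{c_0X_j}$. It is defined up to sign, and it is bounded for all $x$ that matter. In the disc model write
\[
g_z^{-1}vg_z=\begin{pmatrix}iv_0&v_1\\ \bar v_1&-iv_0\end{pmatrix}.
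\]
By \eqref{su},
\begin{equation}\label{v}
y=|v_1|^2,\qquad|v_0|=\bigl(y+(c_0X_j)^{-1}\bigr)^{1/2}\,|\sin(\om/2)| .
\end{equation}
For fixed $z$, Haar measure is locally a constant times $X_j\,dy\,d(\arg v_1)\,d\om$. If $g_z$ is multiplied on the right by $\exp\bigl(\begin{smallmatrix}0&\zeta\\ \bar\zeta&0\end{smallmatrix}\bigr)$, then to first order $v_1$ changes by $2iv_0\zeta$ and $v_0$ changes by $2\operatorname{Im}(v_1\bar\zeta)$. So in the frame given by $g_z$ we have, with a constant $c\ne0$,
\begin{equation}\label{grad}
\nabla_zy=c\,v_0v_1,\qquad|\nabla_zv_0|\asymp|v_1| .
\end{equation}

Put $\kappa=\rho$ if $\om_0=0$, and $\kappa=1$ if $\om_0=\pi$. An \emph{amplitude} is a function $A(x,z)$ with $\partial_z^lA\ll_l\kappa^{-|l|}$, supported where $z\in\Omega'$, $\frac14\le y\le4$ and $\om\in\operatorname{supp}b$. For fixed $x$, its support in $z$ has measure $O(\kappa)$, by \eqref{v} and \eqref{grad}.

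The function $b(\om(x,z))$, multiplied by fixed cutoffs in $z$ and $y$, is an amplitude. For $\om_0=0$ this holds because $\om$ has bounded $z$-derivatives. For $\om_0=\pi$, the identity $\cos(\om/2)=\pm\tr x/(2\sqrt{1+u})$ shows that these derivatives are $O(\rho)$ on the support. We choose the cutoffs so that they do not change $f'_\xi$ for $z\in\Omega$ and $\xi\in I$.

\subsubsection*{An $L^2$ estimate}
For an amplitude $A$ consider the operator
\begin{equation}\label{op}
\Phi\longmapsto\int_{G_1}\Phi(x)\,\tilde w\bigl(P'(y(x,z)-\xi)\bigr)A(x,z)\,dx
\end{equation}
from $L^2(G_1)$ to $L^2(\Omega'\times\RR,P'\,dz\,d\xi)$. We claim that the square $\mathcal N$ of its norm satisfies
\begin{equation}\label{claim}
\mathcal N\ll X_j\,\rho^{-2}P'^{-3}\cdot P/P' .
\end{equation}
By Schur's test, $\mathcal N\le\sup_x\int|\mathcal I(x,x')|\,dx'$, where
\[
\mathcal I(x,x')=\int W\bigl(P'p(z)\bigr)A(x,z)\overline{A(x',z)}\,dz,\qquad p(z)=y(x,z)-y(x',z),
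\]
and $W$ is the autocorrelation of $\tilde w$. Taking absolute values and integrating first over $x'$ gives $\mathcal N\ll X_j\kappa\rho/P'$. This proves \eqref{claim} if $P'<64\rho^{-2}$; for $\om_0=\pi$ we use here that $P/P'\gg\rho^{-1}$.

Now let $P'\ge64\rho^{-2}$. Then $W$ is the third derivative of a compactly supported function. Moreover, by the definition of a brick, $|v_0|\asymp\kappa$ on the support of $A$. Let $z$ be in the support of both amplitudes, and choose the signs of $v$ and $v'$ so that $v_0,v_0'>0$ at $z$. Suppose that $|p(z)|+|\nabla p(z)|\ll\eta$. By \eqref{v} and \eqref{grad}, both $|v_1|-|v_1'|$ and $v_0v_1-v_0'v_1'$ are $O(\eta)$. Since $|v_1|\asymp1$, it follows that
\begin{equation}\label{jet}
v_0-v_0'\ll\eta,\qquad v_1-v_1'\ll\eta/\kappa .
\end{equation}
As $y$ is a quadratic form in $v$ whose coefficients are smooth in $z$, all derivatives of $p$ are then $O(\eta/\kappa)$.

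On the support of the integrand we have $p\ll1/P'$. Insert a smooth dyadic partition according to $|\nabla p|\asymp\eta_k=2^k/(P'\kappa)$, $k\ge1$, with an initial piece $|\nabla p|\ll\eta_0$. By the preceding paragraph, on the $k$-th piece both the cutoff and $\eta_k\nabla p/|\nabla p|^2$ have derivatives of order $l$ bounded by $O(\kappa^{-l})$. For $k\ge1$ we integrate by parts three times along the vector field $\nabla p/(P'|\nabla p|^2)$. Each step gains a factor $(P'\kappa\eta_k)^{-1}=2^{-k}$ and preserves the condition $p\ll1/P'$. Thus
\[
\mathcal I(x,x')\ll\sum_{k\ge0}2^{-3k}\,\vol\bigl\{z\text{ in both supports}:\ p(z)\ll1/P',\ \nabla p(z)\ll\eta_k\bigr\}.
\]

We integrate over $x'$, keeping $z$ fixed in a set of measure $O(\kappa)$. The coordinate $y'$ lies in an interval of length $O(1/P')$. By \eqref{jet}, $\arg v_1'$ lies in a set of measure $O(\eta_k/\kappa)$, and $|\sin(\om'/2)|$ lies in an interval of length $O(\eta_k)$. The last condition confines $\om'\in\operatorname{supp}b$ to a set of measure $O(\Lambda(\eta_k))$, where
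\[
\Lambda(\eta)=\begin{cases}
\eta&\text{if }\om_0=0,\\
\eta/\rho&\text{if }\om_0=\pi\text{ and }P\ge64\rho^{-3},\\
\eta^{1/2}&\text{if }\om_0=\pi\text{ and }P<64\rho^{-3}.
\end{cases}
\]
The sum over $k$ converges, and we obtain $\mathcal N\ll X_jP'^{-1}\eta_0\Lambda(\eta_0)$. In the three cases this is $X_jP'^{-3}$ times $\rho^{-2}$, $\rho^{-1}$ and $P'^{1/2}\ll\rho^{-3/2}$, respectively. This proves \eqref{claim}.

For a core, with $\xi$ in a bounded interval, the bound $\mathcal N\ll X_j$ follows from the Cauchy--Schwarz inequality. The same is true for its derivatives in $z$ and $\xi$.

\subsubsection*{Conclusion}
We return to $G$. Let $\Psi(z,\xi)$ be the inner integral in Lemma~\ref{lem-max}. Cover $\Omega\times I^d$ by cells with sides $\asymp1/P'_j$ in the three real variables belonging to the $j$-th factor. By Sobolev's inequality, the supremum of $|\Psi|^2$ on a cell is
\[
\ll P'^{\,3}\sum_{\mathcal D}\int_{\text{cell}}|\mathcal D\Psi|^2\,dz\,d\xi .
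\]
Here $\mathcal D$ runs over the products of the operators $P_j'^{-1}\partial$ in which each variable occurs at most once. The projection of a cell to $\uhp^d$ has $\mu$-measure $O(P'^{-s})$. Therefore
\[
\int\sup_\xi|\Psi|^2\,d\mu\ll P'^{\,2-s}\sum_{\mathcal D}\iint|\mathcal D\Psi|^2\,P'\,dz\,d\xi .
\]
Since $P_j'\kappa_j\ge1$, applying $P_j'^{-1}\partial$ to a kernel of the form \eqref{op} gives a sum of such kernels. In them $\tilde w$ may be replaced by its derivative, which retains the vanishing moments. So $\Phi\mapsto\mathcal D\Psi$ is a sum of boundedly many tensor products of operators satisfying \eqref{claim}. The norm of a tensor product is the product of the norms. The right side is thus $\ll P'^{\,2-s}X\rho^{-2}P'^{-4}P\,\|\Phi\|_2^2$, as required. \qed

\section{The spectral measure}\label{sect-dens}

We prove Theorem~\ref{thm-dens}. Let $\varphi$ be a bounded function of compact support on $G$, and write $\varphi\psi(g)=\int\varphi(x)\psi(gx)\,dx$. We apply Bessel's inequality to $x\mapsto\sum_{\gm\in\Gm}\overline{\varphi(g^{-1}\gm x)}$, and then the Cauchy--Schwarz inequality over the cosets of $\Gm_0$. This gives
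\begin{equation}\label{bessel}
\int\sum_n|\varphi\psi_{\vp,n}(g)|^2\,d\vp\ll\sum_{\gm\in\Gm_0}k(g^{-1}\gm g),\qquad k(x)=\int_G|\varphi(xx')\varphi(x')|\,dx' .
\end{equation}

It suffices to estimate the part $D_S(z)$ of $D(z)$ in which the set $S=\{j:\sigma_j>0\}$ is fixed. This set is disjoint from $J$, and we denote its complement by $S'$. Put $N=M_J^2L_J$ for the proof of \eqref{dens1}, and $N=M_J^{3/2}$ for the proof of \eqref{dens2}. Define $\lambda\ge0$ by $X^\lambda=N^2$, and put $Y_j=4L_j^2X_j^\lambda$ for $j\in S$. Then
\begin{equation}\label{Y}
Y^{1/2}\ll L_SN,\qquad\prod_{j\in S}Y_j^{\sigma_j}\ge X^{\lambda\theta}=N^{2\theta}
\end{equation}
for the representations under consideration. Fix the weights $m_j$ with $j\in S$. We take $\varphi=\prod_j\varphi_j$ as follows.

For $j\in S'$ let $\varphi_j$ be the characteristic function of the set $r\le c/M_j$, $|\om|\le c/L_j$, normalized to have integral $1$. This set has measure $\asymp M_j^{-2}L_j^{-1}$. Let $c$ be a sufficiently small constant. By Lemma~\ref{lem-mc}~e), $\varphi_j$ then multiplies $e_m$ by a number of absolute value at least $\frac12$ whenever $|m|\le L_j$ and $|\tau_j|\le M_j$. The corresponding factor $k_j$ of $k$ is $O(M_j^2L_j)$. It is supported where $r(x)\le1/M_j$ and $\min_\pm\|x\pm1\|\le1/L_j$.

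For $j\in S$ put
\[
\varphi_j(k_\phi a_rk_{\phi'})=Y_j^{-1/4}e^{-im_j\phi}\quad\text{if }0\le r-\tfrac12\log Y_j\le1,
\]
and $\varphi_j=0$ otherwise. By Lemma~\ref{lem-mc}~d), $\vp_j(\varphi_j)e_0$ is a multiple of $e_{m_j}$ of squared norm $\gg Y_j^{\sigma_j}/L_j$. Two discs of radius $R$ whose centres are at distance $r$ intersect in a set of area $O(e^{R-r/2})$. Hence $k_j(x)\ll e^{-r(x)/2}$, and $k_j$ is supported where $e^{r(x)}\ll Y_j$.

In \eqref{bessel} we keep the terms with $n_j=0$ for $j\in S$ and $|n_j|\le L_j$ for $j\in S'$. We then sum over the $O(L_S)$ choices of the fixed weights. By \eqref{Y},
\[
D_S(z)\ll N^{-2\theta}L_S^2\,M_{S'}^2L_{S'}\sum_\gm\ \prod_{j\in S}e^{-\dist(z_j,\gm_jz_j)/2},
\]
where $\gm\in\Gm_0$ is restricted by the supports of the $k_j$. We divide the range of each $e^{\dist(z_j,\gm_jz_j)}$, $j\in S$, dyadically and apply Lemma~\ref{lem-count}. The sum over $\gm$ is
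\begin{alignat*}{2}
&\ll M^\e\bigl(1+Y^{1/2}M_{S'}^{-2}L_{S'}^{-1}\bigr)&\qquad&\text{on average over }\Omega,\\
&\ll M^\e\bigl(1+Y^{1/2}M_{S'}^{-3/2}\bigr)&&\text{uniformly on }\Omega.
\end{alignat*}
Since $J\subset S'$, the respective choices of $N$ make each of these bounds $O(M^\e L_S)$, by \eqref{Y}. Finally $L_S^3\le M_S^2L_S$. So in both cases we obtain the bound $N^{-2\theta}M^{2+\e}L$, which proves \eqref{dens1} and \eqref{dens2}. \qed

\end{document}
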